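\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}

\title[Non-uniqueness by barriers]{A barrier proof of non-uniqueness for supercritical heat equations with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luongo has shown that additive noise, white in time and colored in space, does not restore uniqueness for
\[
\partial_t u-\Delta u=|u|^{p-1}u
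\]
in $L^q(\R^d)$, $1\le q<d(p-1)/2$, when $p$ lies below the Joseph--Lundgren exponent. We give a short and self-contained proof, in the whole range of parameters. The noise is absorbed into a subcritical problem, and the remainder is found by monotone iteration between two explicit barriers. This produces a continuum of adapted solutions and needs no symmetry of the noise. Two of the preliminary lemmas also yield Luongo's well-posedness theorem for randomized initial data.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$ and $p>1+\frac2d$. We are concerned with random perturbations of the Cauchy problem
\begin{equation}\label{heat}
\begin{cases}
\partial_t u-\Delta u=|u|^{p-1}u,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
for a real-valued function on $\R^d$. A \emph{mild $L^q$-solution} on $[0,T]$ is a distributional solution in $C([0,T];L^q)\cap L^p_{loc}((0,T)\times\R^d)$ that equals $u_0$ at $t=0$. The exponent that is critical for scaling is
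\[
q_c:=\frac{d(p-1)}2.
\]
If $q>q_c$ and $q\ge p$, the problem is locally well-posed \cite{Wei80,BreCaz96}. For $q<q_c$, Haraux and Weissler \cite{HarWei82} disproved uniqueness when $p<\frac{d+2}{d-2}$. Glogi\'c, Hofmanov\'a, Lange and Luongo \cite{GHLL}, following the program of Jia and \v{S}ver\'ak \cite{JiaSve15}, did so in the range
\begin{equation}\label{range}
1+\frac2d<p<p_{JL}:=
\begin{cases}
\infty&\text{if }3\le d\le10,\\
1+\dfrac{4}{d-4-2\sqrt{d-1}}&\text{if }d\ge11.
\end{cases}
\end{equation}
For homogeneous initial data, which lie in no $L^q$, non-uniqueness below $p_{JL}$ had been studied before, see \cite{SouWei03,Nai06,FMY}.

\subsection{The case of additive noise}
Our main purpose is a simpler proof of Luongo's non-uniqueness theorem for
\begin{equation}\label{sheat}
\begin{cases}
du=(\Delta u+|u|^{p-1}u)\,dt+dW_t,\\
u(0)=u_0.
\end{cases}
\end{equation}
The hypothesis on the Brownian motion $W$ and the notion of solution are given in Section~\ref{sec:noise}.

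\begin{theorem}[{\cite[Theorem 1.3]{Luo}}]\label{main}
Let $d\ge3$, let $p$ be as in \eqref{range}, let $1\le q<q_c$, and suppose that Assumption~\ref{noise} holds. For some non-zero $u_0\in L^q(\R^d)$ and some stopping time $\mathcal T>0$, problem \eqref{sheat} has two different mild $L^q$-solutions on $[0,\mathcal T]$.
\end{theorem}

\begin{remark}\label{more}
The proof gives more. For each $r\in(q_c\vee pq,\,pq_c)$ there is a number $\ell$ such that the conclusion holds for every $u_0\in L^q$ with $u_0-\ell|x|^{-2/(p-1)}\in L^r$. Such data are dense in $L^q$. Each of them has a family $(u_c)_{c\in[0,1]}$ of solutions, any two of which differ almost surely at all small positive times. Neither the datum nor the noise has to be radial. As in \cite{Luo}, one can take $\ell>0$, see Remark~\ref{ell}.
\end{remark}

The source of non-uniqueness is the one used in \cite{JiaSve15,GHLL,Luo}: a forward self-similar solution $\bar u$ with a slowly growing unstable mode $\psi$. What we change is the passage from $(\bar u,\psi)$ to solutions of \eqref{sheat}. The proof in \cite{Luo} takes from \cite{GHLL} the spectral and semigroup theory of the linearization in intersections of Lebesgue spaces, a nonlinear ancient solution, and a well-posedness theory for the heat equation with the singular potential $p|\bar u|^{p-1}$. It continues with a contraction argument in time-weighted spaces and a uniformly local Gr\"onwall estimate.

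We need none of these steps. We write $u=Z+v$, where $Z$ solves the \emph{nonlinear} stochastic equation whose datum is the subcritical part of $u_0$. In the equation for $v$, the possibly unbounded function $Z$ then enters only through powers of order at most $p-1$, and this makes pointwise estimates possible. Since the nonlinearity is increasing, it suffices to trap $v$ between two barriers. These are
\[
\bar u+c\psi\pm H,\qquad H=t^{\beta}e^{t\Delta}|x|^{-\frac2{p-1}}+A\,t^{\beta-\lambda}\psi,
\]
where $\lambda$ is the growth rate of $\psi$, $\beta$ is slightly larger than $\lambda$, and $A$ is a large constant. Near the origin $H$ is much smaller than $\psi$, so different values of $c$ give different solutions.

The individual tools are classical. Splitting off a subcritical solution is in the spirit of Calder\'on \cite{Cal90}. For monotone iteration of the Duhamel formula we refer to \cite{RobSie13}. Hisa and Miyamoto \cite{HisMiy} use a monotonicity argument to find a bounded solution that starts from a singular steady state. Deterministic perturbations of self-similar solutions, for data that are exactly homogeneous near the singularity, are constructed in \cite{CDNW} by a fixed point argument. The existence of $(\bar u,\psi)$ is known from \cite{GHLL}. We prove it directly, by combining the Rayleigh quotient of \cite{EscKav87} with Farina's test function argument \cite{Far07}.

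\subsection{The case of randomization in the initial conditions}
Let $P_k$, $k\in\mathbb Z^d$, be the Fourier multiplier with symbol $\chi(\cdot-k)$, where $0\le\chi\in C_c^\infty(\R^d)$ is even and $\sum_k\chi(\cdot-k)=1$. Let $h_k$ be $\mathcal F_0$-measurable standard complex Gaussians, independent except for the relation $h_{-k}=\overline{h_k}$, with $h_0$ a standard real Gaussian. Put
\[
u_0^\omega=\sum_kh_k(\omega)P_ku_0,\qquad
K=\begin{cases}
\norm{u_0}_{M^{q,q}}:=\big(\sum_k\norm{P_ku_0}_{L^q}^q\big)^{1/q}&\text{if }q<2,\\
\norm{u_0}_{L^2}&\text{if }q\ge2.
\end{cases}
\]
The following statement contains the second result of Luongo's paper, \cite[Theorem 1.5]{Luo}, and drops the additional lower bounds on $p$ and $q$ imposed there. It plays no role in the proof of Theorem~\ref{main}.

\begin{theorem}\label{random}
Let $d\ge3$, $p>1+\frac2d$, $1\le q<q_c$, $r=(p\vee p')q_c$ and $0<K<\infty$. There is an $\mathcal F_0$-measurable time $\mathcal T>0$ such that, almost surely, \eqref{heat} with datum $u_0^\omega$ has exactly one mild solution with $u-e^{t\Delta}u_0^\omega\in C([0,\mathcal T];L^q\cap L^r)$. The process $u(\cdot\wedge\mathcal T)$ is adapted, and
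\[
\mathbb P(\mathcal T<T)\le C_1\exp\big(-C_2T^{-2/p}K^{-2}\big),\qquad0<T\le1,
\]
with $C_1,C_2>0$ independent of $u_0$ and $T$.
\end{theorem}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} treats the noise, the subcritical equation and the unstable self-similar solution. The results there are essentially known, and we include their proofs. Theorem~\ref{main} is proved in Section~\ref{sec:main} and Theorem~\ref{random} in Section~\ref{sec:random}.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Notation and Conventions}
We write $\norm{\cdot}_m$ for the norm of $L^m=L^m(\R^d)$. The symbol $\lesssim$ denotes an inequality up to a constant, and $\simeq$ a two-sided one. We set
\[
f(u)=|u|^{p-1}u,\qquad p'=\frac p{p-1},\qquad a=\frac2{p-1},\qquad \D g(t)=\int_0^te^{(t-s)\Delta}g(s)\,ds.
\]
Thus $0<a<d$ and $q_c=d/a$. To an exponent $r>q_c$ we associate
\[
\kappa=\frac a2-\frac d{2r}>0.
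\]
Pointwise bounds will be expressed in terms of
\[
G(t,x):=\big(e^{t\Delta}|\cdot|^{-a}\big)(x)\simeq(t+|x|^2)^{-a/2}.
\]
By scaling and the semigroup property,
\begin{equation}\label{G}
G\lesssim t^{-a/2},\qquad\norm{G(t)}_r=Ct^{-\kappa},\qquad\D(t^{\nu-1}G)=\nu^{-1}t^\nu G\quad(\nu>0).
\end{equation}
Moreover, for $g\in L^m$, $m\ge1$, and $0<s<t$,
\begin{equation}\label{bridge}
\big|e^{(t-s)\Delta}\big(g\,G(s)\big)\big|\le\Big(\frac t{s(t-s)}\Big)^{\frac d{2m}}\norm g_m\,G(t).
\end{equation}
Indeed, completing the square shows that the heat kernel $\Gamma_t$ satisfies
\[
\Gamma_{t-s}(x-y)\,\Gamma_s(y-x')=\Gamma_t(x-x')\,\Gamma_{s(t-s)/t}\Big(y-\frac{sx+(t-s)x'}t\Big).
\]
Multiply by $|g(y)|\,|x'|^{-a}$, integrate in $y$ using H\"older's inequality and $\norm{\Gamma_\tau}_{m'}\le\tau^{-d/(2m)}$, and then integrate in $x'$.

\subsection{Assumptions on the noise}\label{sec:noise}
We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$ satisfying the usual conditions. The following is \cite[Assumption 2.1]{Luo} with the requirement of radial symmetry removed.

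\begin{assumption}\label{noise}
$W_t=JB_t$, where $B$ is a cylindrical Brownian motion on a separable Hilbert space, and $J$ is $\gamma$-radonifying from that space into both $L^q$ and $W^{\sigma,q}$. Here
\[
\sigma=\Big(\frac dq-\frac d{r_*}-1\Big)\vee0,\qquad r_*=\frac{p(p-1)(d+2q)}2.
\]
\end{assumption}

Let $z(t)=\int_0^te^{(t-s)\Delta}dW_s$ be the stochastic convolution.

\begin{definition}
A progressively measurable $L^q$-valued process $u$ is a \emph{mild $L^q$-solution} of \eqref{sheat} on $[0,\mathcal T]$ if, almost surely, $u\in C([0,\mathcal T];L^q)\cap L^p_{loc}((0,\mathcal T)\times\R^d)$, $u(0)=u_0$, and $(\partial_t-\Delta)(u-z)=f(u)$ in the sense of distributions on $(0,\mathcal T)\times\R^d$.
\end{definition}

\begin{lemma}\label{lem:z}
For $q\le r\le pq_c$, the process $z$ is adapted and has continuous paths in $L^r$, with $z(0)=0$.
\end{lemma}

\begin{proof}
Since $r<r_*$, we have $\frac dq-\frac dr<\sigma+1$. By Sobolev embedding there is therefore $m\in[q,r]$ with $W^{\sigma,q}\hookrightarrow L^m$ and $\delta:=\frac d{2m}-\frac d{2r}<\frac12$. Fix $\eta\in(\delta,\frac12)$. As a Brownian motion in $L^m$, $W$ has locally $\eta$-H\"older paths in $L^m$. Integration by parts gives
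\[
z(t)=e^{t\Delta}W_t+\int_0^t\Delta e^{s\Delta}(W_{t-s}-W_t)\,ds.
\]
In $L^r$, the first term is $O(t^{\eta-\delta})$ and the integrand is $O(s^{\eta-\delta-1})$, locally uniformly in $t$. The claim follows by dominated convergence.
\end{proof}

\subsection{Two facts on the integral equation}
The first is Weissler's subcritical existence theorem \cite{Wei80}.

\begin{lemma}\label{lem:sub}
Let $r>q_c$ and $r\ge p$. There is $c_0>0$ with the following property. If $Y\in C([0,T];L^r)$ has norm at most $M$ and $T^\kappa M\le c_0$, then $Z=Y+\D f(Z)$ has a unique solution in $C([0,T];L^r)$. It is the limit of the Picard iterates starting from $Y$, and its norm is at most $2M$.
\end{lemma}

\begin{proof}
The $L^{r/p}$--$L^r$ estimate for $e^{t\Delta}$ gives, in the norm of $C([0,T];L^r)$,
\[
\norm{\D f(Z_1)-\D f(Z_2)}\lesssim T^{(p-1)\kappa}\big(\norm{Z_1}+\norm{Z_2}\big)^{p-1}\norm{Z_1-Z_2}.
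\]
So $Z\mapsto Y+\D f(Z)$ is a contraction of the ball of radius $2M$. The same estimate on successive short intervals gives uniqueness.
\end{proof}

The second recovers integrability at spatial infinity.

\begin{lemma}\label{lem:descent}
Let $q\ge1$, $r\ge pq$ and $Y\in L^p(0,T;L^q\cap L^r)$. If $u\in L^p(0,T;L^r)$ satisfies $u=Y+\D f(u)$, then $f(u)\in L^1(0,T;L^q)$. In particular $u-Y$ belongs to $C([0,T];L^q)$, vanishes at $t=0$, and satisfies $(\partial_t-\Delta)(u-Y)=f(u)$ in distributions.
\end{lemma}

\begin{proof}
By interpolation, $I=\{m\in[q,r]:u\in L^p(0,T;L^m)\}$ is an interval, and it contains $r$. If $m\in I$ and $m\ge pq$, then $f(u)\in L^1(0,T;L^{m/p})$. Hence $\D f(u)\in C([0,T];L^{m/p})$ and $m/p\in I$. After finitely many such steps we find $pq\in I$.
\end{proof}

\subsection{An unstable self-similar solution}
For $\alpha\ge0$ let $U_\alpha$ solve the profile equation
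\begin{equation}\label{ode}
U''+\Big(\frac{d-1}\rho+\frac\rho2\Big)U'+\frac a2U+f(U)=0,\qquad U(0)=\alpha,\quad U'(0)=0.
\end{equation}
The energy $\frac12(U')^2+\frac a4U^2+\frac1{p+1}|U|^{p+1}$ is non-increasing, so $U_\alpha$ is global and $|U_\alpha|\le\alpha$. It depends continuously on $\alpha$, locally uniformly in $\rho$. We also regard $U_\alpha$ as a function of $y\in\R^d$, with $\rho=|y|$. The next lemma is due to Haraux and Weissler \cite{HarWei82}.

\begin{lemma}\label{lem:decay}
The limit $\lim_{\rho\to\infty}\rho^aU_\alpha(\rho)$ exists and is finite.
\end{lemma}

\begin{proof}
Suppose that $U=U_\alpha$ is $O(\rho^{-k})$ at infinity, which is true for $k=0$. With $\mu=\rho^{d-1}e^{\rho^2/4}$ we have $(\mu U')'=-\mu(\frac a2U+f(U))$, so $U'=O(\rho^{-k-1})$. By \eqref{ode}, the function $P=U+2U'/\rho$ satisfies $P'=-(a+2|U|^{p-1})U/\rho-2d\,U'/\rho^2$. Therefore
\begin{equation}\label{P}
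(\rho^aP)'=-\frac{2|U|^{p-1}}\rho\,\rho^aP+O(\rho^{a-k-3}).
\end{equation}
The first term on the right can only decrease $|\rho^aP|$. Hence $P$, and with it $U$, is $O(\rho^{-\min(k+1,a)})$. After finitely many steps we reach $k=a$. The right side of \eqref{P} is then $O(\rho^{-3})$, so $\rho^aP$ converges, and so does $\rho^aU$.
\end{proof}

The condition $p<p_{JL}$ enters only through the following lemma. Both the statement and the argument are Farina's \cite{Far07}.

\begin{lemma}\label{lem:farina}
Let $p<p_{JL}$ and let $Q\in C^2(\R^d)$ be a non-zero solution of $\Delta Q+f(Q)=0$. Then $\int p|Q|^{p-1}\zeta^2>\int|\nabla\zeta|^2$ for some $\zeta\in C_c^1(\R^d)$.
\end{lemma}

\begin{proof}
Suppose not. Let $1\le k<p+\sqrt{p(p-1)}$, so that $p(2k-1)>k^2$. Put $h=|Q|^{k-1}Q$ and take $\eta\in C^1_c$. Testing the equation with $|Q|^{2k-2}Q\eta^2$, and then choosing $\zeta=h\eta$, we obtain
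\[
\frac{p(2k-1)}{k^2}\int\eta^2|\nabla h|^2+\frac{2p}k\int h\eta\,\nabla h\cdot\nabla\eta=p\int|Q|^{p-1}h^2\eta^2\le\int|\eta\nabla h+h\nabla\eta|^2.
\]
By Young's inequality $\int\eta^2|\nabla h|^2\lesssim\int h^2|\nabla\eta|^2$, and consequently
\[
\int|Q|^{p-1+2k}\eta^2\lesssim\int|Q|^{2k}|\nabla\eta|^2.
\]
Take $\eta=\chi_R^n$, where $n=1+ak$ and $\chi_R$ is a standard cut-off at scale $R$. H\"older's inequality with exponents $\frac n{n-1}$ and $n$ gives
\[
\int|Q|^{p-1+2k}\chi_R^{2n}\lesssim\int|\nabla\chi_R|^{2n}\lesssim R^{d-2n}.
\]
As $k$ approaches its upper bound, $2n\to1+(1+2\sqrt{p'})^2$, and this number exceeds $d$ exactly when $p<p_{JL}$. We may thus assume $2n>d$. Letting $R\to\infty$ yields $Q=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:mode}
Assume \eqref{range}. For every $\lambda>0$ there are $\alpha>0$ and $\varphi\in C^2(\R^d)$ such that
\[
\Delta\varphi+\tfrac12y\cdot\nabla\varphi+\tfrac a2\varphi+p|U_\alpha|^{p-1}\varphi=\lambda\varphi,\qquad0<\varphi\lesssim e^{-|y|^2/8}.
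\]
\end{proposition}

\begin{proof}
The substitution $\varphi=e^{-|y|^2/8}g$ turns the operator on the left into the self-adjoint operator on $L^2$ with quadratic form
\[
\mathcal E_\alpha(g)=\int\Big(\frac a2-\frac d4+p|U_\alpha|^{p-1}-\frac{|y|^2}{16}\Big)g^2-\int|\nabla g|^2.
\]
Up to sign, this is a harmonic oscillator plus a bounded potential. Hence $\Lambda(\alpha)=\max_{\norm g_2=1}\mathcal E_\alpha(g)$ is attained at a positive $C^2$ eigenfunction $g_\alpha$. Outside a ball $g_\alpha$ is subharmonic, so it is bounded by the mean value inequality. It remains to show that $\Lambda$ takes the value $\lambda$.

The ground state energy of $-\Delta+|y|^2/16$ is $d/4$, so $\Lambda(0)=(a-d)/2<0$. Since $\Lambda(\alpha)\ge\Lambda(0)$ and $|U_\alpha|\le\alpha$, the integrals $\int|y|^2g_\alpha^2$ are bounded for bounded $\alpha$. Using $g_\alpha$ and $g_{\alpha'}$ as trial functions, we get
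\[
|\Lambda(\alpha)-\Lambda(\alpha')|\lesssim\sup_y\frac{\big||U_\alpha|^{p-1}-|U_{\alpha'}|^{p-1}\big|}{1+|y|^2}\longrightarrow0\quad\text{as }\alpha'\to\alpha.
\]
Thus $\Lambda$ is continuous.

Finally let $\alpha\to\infty$ and put $\eps=\alpha^{-(p-1)/2}$. The function $Q_\eps(y)=\alpha^{-1}U_\alpha(\eps y)$ is the regular radial solution of
\[
\Delta Q_\eps+f(Q_\eps)+\tfrac{\eps^2}2(y\cdot\nabla Q_\eps+aQ_\eps)=0,\qquad Q_\eps(0)=1,
\]
and $|Q_\eps|\le1$. It therefore converges locally uniformly to the solution $Q$ of the same problem with $\eps=0$. Take $\zeta$ from Lemma~\ref{lem:farina}, with $\norm\zeta_2=1$. The trial function $\eps^{-d/2}\zeta(\cdot/\eps)$ gives
\[
\liminf_{\alpha\to\infty}\eps^2\Lambda(\alpha)\ge\int p|Q|^{p-1}\zeta^2-\int|\nabla\zeta|^2>0.
\]
So $\Lambda(\alpha)\to\infty$, and the intermediate value theorem concludes the proof.
\end{proof}

\section{Non-uniqueness for the stochastically forced equation}\label{sec:main}

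Let $p$ and $q$ be as in Theorem~\ref{main}, and fix $r$ with $q_c\vee pq<r<pq_c$. The upper bound means that $p\kappa<1$, so \eqref{G} gives
\begin{equation}\label{GLp}
G\in L^p(0,1;L^r).
\end{equation}
Put $\theta=\min(1,p-1)$ and fix $\lambda$ and $\beta$ with
\begin{equation}\label{param}
0<\lambda<\beta<\nu:=(1+\theta)\lambda\le\theta\kappa.
\end{equation}
Take $U=U_\alpha$ and $\varphi$ from Proposition~\ref{prop:mode}, and let $\ell=\lim_{\rho\to\infty}\rho^aU(\rho)$. For $0<t\le1$ define
\[
\bar u=t^{-a/2}U(x/\sqrt t),\qquad\psi=t^{\lambda-a/2}\varphi(x/\sqrt t),\qquad V=f'(\bar u).
\]
Then $(\partial_t-\Delta)\bar u=f(\bar u)$ and $(\partial_t-\Delta)\psi=V\psi$. By Lemma~\ref{lem:decay} and Proposition~\ref{prop:mode},
\begin{gather}
|\bar u|\lesssim G,\qquad0<\psi\lesssim t^\lambda G,\qquad0\le V\lesssim(t+|x|^2)^{-1},\label{upper}\\
t^\lambda G\le C_R\,\psi\quad\text{on }\{|x|\le R\sqrt t\},\text{ for each }R>0.\label{lower}
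\end{gather}
The integral $\D(G^p)$ is finite at every point, by \eqref{GLp} and because $G$ is bounded away from $t=0$. Write Duhamel's formula for $\bar u$ and $\psi$ on $[s,t]$ and let $s\to0$. We have $|\bar u(s)|\lesssim|x|^{-a}$, $\bar u(s)\to\ell|x|^{-a}$ for $x\neq0$, and $e^{(t-s)\Delta}\psi(s)\lesssim s^\lambda G(t)$. Dominated convergence therefore gives
\begin{equation}\label{duhamel}
\bar u=\ell G+\D f(\bar u),\qquad\psi=\D(V\psi).
\end{equation}

\subsection{Barriers and monotone iteration}
The next lemma is all we need to know about the linearized equation.

\begin{lemma}\label{lem:barrier}
For large $A>0$, the function $H=t^\beta G+At^{\beta-\lambda}\psi$ satisfies $0<H\lesssim t^\beta G$ and
\[
\D(VH)+\tfrac12t^\beta G\le H.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{upper}. Next,
\[
(\partial_t-\Delta)H-VH=(\beta-tV)\,t^{\beta-1}G+A(\beta-\lambda)\,t^{\beta-\lambda-1}\psi.
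\]
By \eqref{upper}, $tV$ is bounded, and $tV\le\beta/2$ outside some region $\{|x|\le R\sqrt t\}$. Inside that region we have \eqref{lower}. So for large $A$ the right side is at least $\frac\beta2t^{\beta-1}G$ everywhere. Now apply $\D$, using \eqref{G} and the identity $H=\D((\partial_t-\Delta)H)$, which follows as in \eqref{duhamel}.
\end{proof}

\begin{proposition}\label{prop:iteration}
Let $M>0$ and let $T\in(0,1]$ be small enough in terms of $M$. Let $Z$ be a measurable function with $\norm{Z(t)}_r\le2M$ for $0<t\le T$, and set
\[
\Phi(v)=\ell G+\D\big(f(Z+v)-f(Z)\big).
\]
For every $c\in[0,1]$, the iterates $\Phi^n(\bar u+c\psi-H)$ converge pointwise on $(0,T]\times\R^d$ to a fixed point $v$ of $\Phi$ that satisfies
\begin{equation}\label{trap}
|v-\bar u-c\psi|\le H.
\end{equation}
\end{proposition}

\begin{proof}
We first show that $\Phi$ preserves \eqref{trap}. Let $v$ be any measurable function satisfying \eqref{trap}, so that $|v|\lesssim G$ and $|v-\bar u|\lesssim t^\lambda G$. By \eqref{duhamel},
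\begin{equation}\label{split}
\Phi(v)-\bar u-c\psi=\D\big(V(v-\bar u-c\psi)\big)+\D N+\D E,
\end{equation}
where
\begin{align*}
N&=f(v)-f(\bar u)-V(v-\bar u)=(v-\bar u)\int_0^1\big[f'(\bar u+\xi(v-\bar u))-f'(\bar u)\big]\,d\xi,\\
E&=f(Z+v)-f(Z)-f(v)=v\int_0^1\big[f'(\xi v+Z)-f'(\xi v)\big]\,d\xi.
\end{align*}
For all real $b,h$ we have $|f'(b+h)-f'(b)|\lesssim|b|^{p-1-\theta}|h|^\theta+|h|^{p-1}$. Together with $G\lesssim t^{-a/2}$, this yields
\[
|N|\lesssim t^{\nu-1}G,\qquad|E|\lesssim\sum_{k\in\{\theta,\,p-1\}}t^{\frac{ka}2-1}|Z|^kG.
\]
Hence $|\D N|\lesssim t^\nu G$ by \eqref{G}. For $E$ we use \eqref{bridge} with $g=|Z(s)|^k$ and $m=r/k$:
\begin{equation}\label{rough}
\D\big(t^{\frac{ka}2-1}|Z|^kG\big)\le(2M)^k\,G\int_0^ts^{\frac{ka}2-1}\Big(\frac t{s(t-s)}\Big)^{\frac{kd}{2r}}ds\lesssim M^kt^{k\kappa}G.
\end{equation}
The integral converges at $s=0$ because $k\kappa>0$, and at $s=t$ because $\frac{kd}{2r}\le\frac{q_c}r<1$. By \eqref{param}, $k\kappa\ge\nu$. So \eqref{split} and Lemma~\ref{lem:barrier} give
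\[
|\Phi(v)-\bar u-c\psi|\le\D(VH)+C_Mt^\nu G\le H,
\]
provided $C_MT^{\nu-\beta}\le\frac12$. Here $C_M$ does not depend on $Z$, $v$ or $c$.

Since $f$ is increasing, $\Phi$ preserves order. The iterates start at the bottom of the order interval \eqref{trap} and remain in it, so they increase to a limit $v$ in that interval. The integrands in $\Phi$ are bounded by a multiple of $G^p+|Z|^{p-1}G$, whose image under $\D$ is finite, see \eqref{rough}. Thus $v=\Phi(v)$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $u_0\in L^q$ be non-zero and such that $w_0:=u_0-\ell|x|^{-a}\in L^r$. Since $aq<d<ar$, any non-zero function in $\ell|x|^{-a}\mathbf 1_{\{|x|\le1\}}+L^q\cap L^r$ will do. Put $M=1+\norm{w_0}_r$, and fix a deterministic $T>0$ for which Lemma~\ref{lem:sub} and Proposition~\ref{prop:iteration} apply. By Lemma~\ref{lem:z},
\[
\mathcal T=T\wedge\inf\{t\ge0:\norm{z(t)}_r\ge1\}
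\]
is an almost surely positive stopping time. Write $\tilde z=z(\cdot\wedge\mathcal T)$.

\smallskip
\emph{Step 1: Construction.} For almost every $\omega$, Lemma~\ref{lem:sub} gives a solution $Z\in C([0,T];L^r)$ of
\[
Z=\tilde z+e^{t\Delta}w_0+\D f(Z),\qquad\norm{Z(t)}_r\le2M.
\]
For $c\in[0,1]$ let $v_c$ be the fixed point from Proposition~\ref{prop:iteration}, and set $u_c=Z+v_c$ for $t>0$ and $u_c(0)=u_0$. Adding the equations for $Z$ and $v_c$, we find
\[
u_c=Y+\D f(u_c),\qquad Y:=\tilde z+e^{t\Delta}u_0=\tilde z+e^{t\Delta}w_0+\ell G.
\]
By \eqref{GLp} and $|v_c|\lesssim G$, both $u_c$ and $Y$ belong to $L^p(0,T;L^r)\subset L^p_{loc}$. By Lemma~\ref{lem:z}, $Y\in C([0,T];L^q)$. Lemma~\ref{lem:descent} now shows that $u_c\in C([0,T];L^q)$ and $(\partial_t-\Delta)(u_c-\tilde z)=f(u_c)$. On $[0,\mathcal T]$ we have $\tilde z=z$.

\smallskip
\emph{Step 2: Adaptedness.} The process $Z$ is continuous and adapted, being the limit of its Picard iterates. It thus has a version that is measurable for the product of the progressive $\sigma$-field and the Borel $\sigma$-field of $\R^d$. Since $\Phi(v)(t)$ is an integral over times $s\le t$, Fubini's theorem shows that the iterates defining $v_c$ have the same measurability, and hence so does $u_c$. Testing against $C_c^\infty$, we see that $u_c$ is adapted in $L^q$. The continuous process $u_c(\cdot\wedge\mathcal T)$ is therefore progressively measurable, and it is a mild $L^q$-solution on $[0,\mathcal T]$.

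\smallskip
\emph{Step 3: The solutions are different.} Let $c>c'$. On $\{|x|\le\sqrt t\}$, estimates \eqref{trap} and \eqref{lower} give
\[
u_c-u_{c'}=v_c-v_{c'}\ge(c-c')\psi-2H\ge\big(c-c'-Ct^{\beta-\lambda}\big)\psi,
\]
with $C$ deterministic. Almost surely, then, $u_c(t)\ne u_{c'}(t)$ for all small $t>0$. \qed

\begin{remark}\label{ell}
The proof does not require $\ell\ne0$, but this holds if we also choose $\lambda<q_c-1$ in \eqref{param}. Suppose that $\ell=0$. For large $\rho$, both $h_1=e^{-\rho^2/6}$ and $h_2=\rho^{-a}+\rho^{-a-1}$ are strict supersolutions for the operator $\Delta+\frac12y\cdot\nabla+\frac a2+|U|^{p-1}$, which annihilates $U$. The quotient $U/(Ch_1+\delta h_2)$ tends to zero at infinity. The maximum principle, followed by $\delta\to0$, gives $|U|\le Ch_1$ for large $C$. We may therefore test the equation for $g=e^{|y|^2/8}U$ with $g$, which yields $\mathcal E_0(g)+\int|U|^{p-1}g^2=0$. It follows that
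\[
\lambda\norm g_2^2\ge\mathcal E_\alpha(g)=-(p-1)\mathcal E_0(g)\ge-(p-1)\Lambda(0)\norm g_2^2=(q_c-1)\norm g_2^2,
\]
a contradiction. Replacing $U$ by $-U$ if necessary, we obtain $\ell>0$.
\end{remark}

\section{Almost Sure Local Well-Posedness for Random Initial Data}\label{sec:random}

The randomized datum is almost surely subcritical, even when $q<2$. This is the usual gain of integrability under Wiener randomization \cite{BOP}, combined with the inclusion $M^{q,q}\subset L^2$.

\begin{proof}[Proof of Theorem~\ref{random}]
Here $r>2$ and $r\ge pq_c>pq$, so $\kappa\ge1/p$. By Bernstein's inequality on unit cubes, $\norm{P_ku_0}_m\lesssim\norm{P_ku_0}_{q\wedge2}$ for $m\ge2$. Gaussian moment bounds and Minkowski's inequality give, for $2\le m\le n<\infty$,
\[
\big(\mathbb E\norm{u_0^\omega}_m^n\big)^{1/n}\lesssim\sqrt n\,\Big(\sum_k\norm{P_ku_0}_m^2\Big)^{1/2}\lesssim\sqrt n\,K.
\]
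If $q<2$, we also have $\mathbb E\norm{u_0^\omega}_q^q\lesssim\int\big(\sum_k|P_ku_0|^2\big)^{q/2}\le K^q$. The same bounds on the tails show that the series converges, and $u_0^\omega\in L^q\cap L^r$ almost surely. Markov's inequality with $m=r$, optimized over $n\ge r$, yields
\begin{equation}\label{tail}
\mathbb P\big(\norm{u_0^\omega}_r>M\big)\le C_1e^{-C'M^2/K^2},\qquad M>0.
\end{equation}

Set $\mathcal T=1\wedge(c_0/\norm{u_0^\omega}_r)^{1/\kappa}$. Lemmas~\ref{lem:sub} and~\ref{lem:descent} with $Y=e^{t\Delta}u_0^\omega$ give a solution in the required class. As a limit of Picard iterates it is $\mathcal F_0$-measurable. Any mild solution in that class lies in $C([0,\mathcal T];L^r)$ and satisfies $u=Y+\D f(u)$, by uniqueness for the linear heat equation. So it coincides with ours by Lemma~\ref{lem:sub}. Finally, $\mathcal T<T\le1$ implies $\norm{u_0^\omega}_r>c_0T^{-\kappa}\ge c_0T^{-1/p}$, and \eqref{tail} gives the stated bound.
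\end{proof}

\end{document}
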